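\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\hf}{\widehat f}
\newcommand{\hg}{\widehat g}
\newcommand{\hu}{\widehat u}
\newcommand{\hv}{\widehat v}
\newcommand{\Ot}{\sO(D_\rho)[[t]]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{cexa}[thm]{Counter-example}

\title{A short proof of the summability criterion for the heat equation
with inhomogeneous thermal conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.~Balser and M.~Loday-Richaud characterized the 1-summability of the formal
solution of a heat equation whose diffusivity $a(z)$ has at most a simple zero
at the origin. We prove their theorem by a single induction on the Taylor
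coefficients of the solution in the space variable. The argument needs no fixed
point construction and does not distinguish between $a(0)\neq0$ and $a(0)=0$.
\end{abstract}

\tableofcontents

\section{The problem}

Let $\varphi$ be holomorphic on the disc $D_\rho=\{|z|<\rho\}$. The Cauchy
problem
\[
\partial_t u=\partial_z^2u,\qquad u(0,z)=\varphi(z)
\]
is solved formally by $\hu(t,z)=\sum_{j\geq0}\varphi^{(2j)}(z)\,t^j/j!$. This
series usually diverges: for $\varphi(z)=1/(1-z)$, the coefficient of $t^j$ in
$\hu(t,0)$ is $(2j)!/j!$.

D.~A.~Lutz, M.~Miyake and R.~Sch\"afke (\cite{LMS99}) determined the data
$\varphi$ for which $\hu$ is 1-summable in a given direction. Their work was
extended to divergent data (\cite{Bal99}), to equations with an inhomogeneity
(\cite{Bal04}) and to variable coefficients (\cite{BLR09}, \cite{CPT12}).

\bigskip

We consider the problem studied by W.~Balser and M.~Loday-Richaud in
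\cite{BLR09}, namely
\begin{equation}\label{heat}
\boxed{\ D\hu=\hf,\qquad D=1-a(z)\,\partial_t^{-1}\partial_z^2\ }
\end{equation}
where $a\in\sO(D_\rho)$ and $\hf\in\Ot$ are given and $\partial_t^{-1}$ denotes
integration from $0$ to $t$. Equivalently,
\begin{equation}\label{heatdiff}
a(z)\,\partial_z^2\hu=\partial_t(\hu-\hf),\qquad \hu(0,z)=\hf(0,z).
\end{equation}
Thus $a$ is the thermal diffusivity, $\partial_t\hf$ the heat source and
$\hf(0,z)$ the initial temperature. A series $\hv\in\Ot$ will be expanded in
either variable:
\[
\hv(t,z)=\sum_{j\geq0}v_{j,*}(z)\,\frac{t^j}{j!}=\sum_{n\geq0}\hv_n(t)\,z^n .
\]
In particular $\hu_0(t)=\hu(t,0)$ and $\hu_1(t)=\partial_z\hu(t,0)$. These two
series are written $\hu_{*,0}$ and $\hu_{*,1}$ in \cite{BLR09}.

\begin{pro}
Equation \eqref{heat} has exactly one solution $\hu\in\Ot$.
\end{pro}

\begin{proof}
It says that $u_{0,*}=f_{0,*}$ and $u_{j,*}=f_{j,*}+a\,u_{j-1,*}''$ for
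$j\geq1$.
\end{proof}

The main theorem of \cite{BLR09} states that, if $a(0)\neq0$ or $a'(0)\neq0$,
then $\hu$ is 1-summable in a direction if and only if $\hu_0$, $\hu_1$ and
$\hf$ are. Criteria of this kind have since been obtained for higher order
equations (\cite{Re16}), for moment equations (\cite{LaMiSu1}, \cite{LaMiSu2})
and for systems (\cite{Re26}).

The proofs of sufficiency that we know of follow the fixed point method of
\cite{BLR09}. One changes the unknown, expands the new unknown in a Neumann
series and estimates the iterated integrals. One then shows that the limit
solves the transformed equation, and identifies its Taylor series by formal
uniqueness. In \cite{BLR09} the case $a(0)=0$ needs a second transformed
equation and a second estimate, which is sketched.

Two observations remove these steps. First, the hypothesis on $a$ says exactly
that $z/a(z)$ is holomorphic at $0$, so one recurrence gives all the $\hu_n$ in
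both cases. Second, this recurrence is a finite linear combination of
derivatives. Applied to the sums of the data, it therefore produces functions
which have the right Taylor series by construction. All that remains is to bound
them, and one induction does so.

The ingredients are classical. Solving the heat equation in the direction of $z$
from Gevrey data on $z=0$ goes back to E.~Holmgren (\cite{Ho08}). It is used for
summability with constant coefficients in \cite{Bal99} and, with scales of
Gevrey norms, for control problems in \cite{LR20}. Recurrences for the $\hu_n$
are noted at the formal level in \cite{BLR09} and \cite{LaMiSu2}. Measuring the
$n$th coefficient in a norm which depends on $n$ is a familiar form of the
method of majorants (see \cite{N42}, \cite{LaMa14}). Our contribution is the
short route from these ideas to the theorem.

\bigskip

Section 2 introduces the norms. Section 3 contains the theorem and its proof.
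The only result of summability theory used there is Watson's Lemma, which gives
the uniqueness of sums. Section 4 illustrates the recurrence in two explicit
cases.

\section{Gevrey norms}

Throughout, a sector is open, has vertex $0$ and has finite radius. Fix a sector
$\Sigma$ and a constant $K>0$.

\begin{defi}[Gevrey norms]
For $g\in\sO(\Sigma)$ and an integer $n\geq0$, set
\[
\boxed{\ \|g\|_n=\sup_{\ell\geq0,\ t\in\Sigma}
\frac{|g^{(\ell)}(t)|}{K^\ell\,m_{\ell,n}},\qquad
m_{\ell,n}=\frac{(2n+2\ell)!}{(2n)!}\ }
\]
with the value $+\infty$ allowed.
\end{defi}

These norms play for $\partial_t$ the part that the Nagumo norms (\cite{N42})
play for $\partial_z$. The weights $m_{\ell,n}$, and the binomial bound in (iii)
below, also occur in the estimate of the Neumann series in \cite{BLR09}.

\begin{pro}[Properties of the norms]\label{norms}
For $g\in\sO(\Sigma)$:
\begin{itemize}
\item[(i)] $\|g\|_n\leq\|g\|_k$ for $0\leq k\leq n$;
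\item[(ii)] $\|g'\|_{n+1}\leq 6K\,n(n+1)\,\|g\|_n$ for $n\geq1$;
\item[(iii)] $|g^{(\ell)}(t)|\leq 4^n\|g\|_n\,(4K)^\ell\,(2\ell)!$ for
$n,\ell\geq0$ and $t\in\Sigma$.
\end{itemize}
\end{pro}

\begin{proof}
The product $m_{\ell,n}=(2n+1)(2n+2)\cdots(2n+2\ell)$ is nondecreasing in $n$,
which gives (i). For $n\geq1$ we have
\[
m_{\ell+1,n}=(2n+1)(2n+2)\,m_{\ell,n+1}\leq 6n(n+1)\,m_{\ell,n+1},
\]
which gives (ii). Finally,
$m_{\ell,n}=\binom{2n+2\ell}{2\ell}(2\ell)!\leq4^{n+\ell}(2\ell)!$ gives (iii).
\end{proof}

\section{1-summability}

Fix a direction $\arg t=\theta$. From now on, $\Sigma$ denotes a sector bisected
by $\theta$ with opening larger than $\pi$. For $g\in\sO(\Sigma)$ and
$\hg\in\C[[t]]$, we write $g\sim\hg$ when $\hg$ is the Taylor series of $g$ at
$0$, that is, when
\[
g^{(\ell)}(t)\longrightarrow\hg^{(\ell)}(0)\quad\text{as $t\to0$ in $\Sigma$,
for every }\ell\geq0.
\]
This relation is clearly preserved by linear combinations and by
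differentiation.

\begin{defi}[1-summability]\label{def}
A series $\hv\in\Ot$ is {\rm 1-summable in the direction $\theta$}, with
{\rm 1-sum} $v$, if there are a sector $\Sigma$, a radius $0<R\leq\rho$ and
constants $C,K>0$ such that
\begin{enumerate}
\item $v$ is holomorphic on $\Sigma\times D_R$;
\item $v(\cdot,z)\sim\hv(\cdot,z)$ for every $z\in D_R$;
\item $|\partial_t^\ell v(t,z)|\leq CK^\ell(2\ell)!$ on $\Sigma\times D_R$ for
every $\ell\geq0$.
\end{enumerate}
\end{defi}

Series in $t$ alone are included, as series independent of $z$. In \cite{BLR09}
the bounds are required on each proper subsector only. This defines the same
notion, since one may replace $\Sigma$ by a proper subsector whose opening is
still larger than $\pi$.

Watson's Lemma (see \cite{Bal00}) states that a function $g\sim0$ with
$|g^{(\ell)}|\leq CK^\ell(2\ell)!$ for all $\ell$, on a sector of opening larger
than $\pi$, vanishes identically. Hence the 1-sum is unique, up to shrinking
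$\Sigma$ and $R$.

Cauchy's formula translates the definition into a condition on the coefficients
$\hv_n$.

\begin{pro}\label{coef}
A series $\hv\in\Ot$ is 1-summable in the direction $\theta$ if and only if
there are a sector $\Sigma$, constants $C,K,r>0$ and functions $v_n\sim\hv_n$ on
$\Sigma$ such that
\begin{equation}\label{bound}
|v_n^{(\ell)}(t)|\leq C\,r^{-n}K^\ell(2\ell)!\qquad(n,\ell\geq0,\ t\in\Sigma).
\end{equation}
Its 1-sum is then $v(t,z)=\sum_{n\geq0}v_n(t)z^n$.
\end{pro}

\begin{proof}
Let $v$ be as in Definition \ref{def}. Take $0<r<R$ and set
\[
v_n(t)=\frac1{2\pi i}\int_{|z|=r}v(t,z)\,\frac{dz}{z^{n+1}}.
\]
Differentiation under the integral gives \eqref{bound}, and dominated
convergence as $t\to0$ gives $v_n\sim\hv_n$.

Conversely, assume \eqref{bound}, where we may take $r\leq\rho$. For each $\ell$
the series $\sum_n v_n^{(\ell)}(t)z^n$ converges uniformly on
$\Sigma\times D_{r/2}$ and is bounded there by $2CK^\ell(2\ell)!$. So
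$v=\sum_nv_nz^n$ satisfies conditions 1 and 3. Letting $t\to0$ term by term
gives condition 2.
\end{proof}

\begin{thm}[Balser and Loday-Richaud]\label{main}
Suppose that $a(0)\neq0$ or $a'(0)\neq0$. Let $\hf\in\Ot$ and let $\hu$ be the
solution of $D\hu=\hf$.

The series $\hu(t,z)$ is 1-summable in the direction $\theta$ if and only if the
three series $\hu_0(t)$, $\hu_1(t)$ and $\hf(t,z)$ are 1-summable in that
direction.

In that case the 1-sums $u$ of $\hu$ and $f$ of $\hf$ satisfy $Du=f$.
\end{thm}

\begin{proof}
$\bullet$ \emph{Necessity, and the equation $Du=f$.} Let $\hu$ have the 1-sum
$u$. By Proposition \ref{coef}, $\hu_0$ and $\hu_1$ are 1-summable. By the same
proposition, $\partial_z^2u=\sum_n(n+1)(n+2)u_{n+2}z^n$ is the 1-sum of
$\partial_z^2\hu$, because the factor $(n+1)(n+2)$ is absorbed in \eqref{bound}
by changing $C$ and $r$.

The conditions of Definition \ref{def} are preserved by multiplication by
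$a(z)$, which is bounded near $0$. They are also preserved by $\partial_t^{-1}$,
since $|\partial_t^{-1}v|\leq|t|\sup|v|$ and
$\partial_t^\ell\partial_t^{-1}v=\partial_t^{\ell-1}v$ for $\ell\geq1$.
Therefore $\hf=D\hu$ is 1-summable, and its 1-sum is $Du$.

\medskip

$\bullet$ \emph{Sufficiency.} By the hypothesis on $a$, the function
$b(z)=z/a(z)=\sum_{k\geq0}b_kz^k$ is holomorphic near $0$. Multiplying
\eqref{heatdiff} by $b$ gives $z\,\partial_z^2\hu=b\,\partial_t(\hu-\hf)$, and
the coefficient of $z^n$ in this identity is
\begin{equation}\label{rec}
\boxed{\ n(n+1)\,\hu_{n+1}=\sum_{k=0}^n b_{n-k}\,(\hu_k-\hf_k)'\ }
\end{equation}

Assume that $\hu_0$, $\hu_1$ and $\hf$ are 1-summable. By Proposition \ref{coef}
there are a common sector $\Sigma$, constants $C,K>0$ and $0<r\leq1$, and
functions $u_0\sim\hu_0$, $u_1\sim\hu_1$, $f_n\sim\hf_n$ on $\Sigma$ such that
\[
\|u_0\|_0\leq C,\qquad\|u_1\|_0\leq C,\qquad r^n\|f_n\|_0\leq C\quad(n\geq0).
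\]
These bounds persist when $r$ decreases, so we may also assume that
\begin{equation}\label{small}
12Kr\sum_{k\geq0}|b_k|r^k\leq1.
\end{equation}
Define $u_2,u_3,\ldots\in\sO(\Sigma)$ by formula \eqref{rec} for $n\geq1$, with
the hats removed. Then $u_n\sim\hu_n$ for every $n$, by induction. We claim that
\begin{equation}\label{claim}
r^n\|u_n\|_n\leq C\qquad\text{for all }n\geq0.
\end{equation}
This holds for $n=0$ and $n=1$ by Proposition \ref{norms}\,(i). Suppose it holds
up to some $n\geq1$. By (i) again, $r^k\|u_k-f_k\|_n\leq2C$ for all $k\leq n$.
The recurrence, Proposition \ref{norms}\,(ii) and \eqref{small} now give
\begin{align*}
r^{n+1}\|u_{n+1}\|_{n+1}
&\leq 6K\,r^{n+1}\sum_{k=0}^n|b_{n-k}|\,\|u_k-f_k\|_n\\
&\leq 12KrC\sum_{k=0}^n|b_{n-k}|\,r^{n-k}\leq C.
\end{align*}
This proves \eqref{claim}. By Proposition \ref{norms}\,(iii),
\[
|u_n^{(\ell)}(t)|\leq C\,(r/4)^{-n}(4K)^\ell(2\ell)!
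\qquad(n,\ell\geq0,\ t\in\Sigma),
\]
so $\hu$ is 1-summable in the direction $\theta$ by Proposition \ref{coef}.
\end{proof}

When $a(z)=O(z^2)$, the quotient $z/a(z)$ is no longer holomorphic at $0$ and
the recurrence \eqref{rec} is lost. The theorem itself may then fail, as the
following example from \cite{BLR09} shows.

\begin{cexa}
Take $a(z)=z^2$ and $\hf=1/(1-z)$. Then $\hu_n(t)=e^{n(n-1)t}$, so
$\hu_0=\hu_1=1$ and $\hf$ are 1-summable in every direction. If $\hu$ were
1-summable, Proposition \ref{coef} and Watson's Lemma would give
$|e^{n(n-1)t}|\leq Cr^{-n}$ on $\Sigma$ for all $n$. This is impossible, because
$\Sigma$ contains points with $\operatorname{Re}t>0$.
\end{cexa}

\section{Two explicit cases}

Suppose that $\hf=\varphi(z)$ does not depend on $t$, and that $\hu_0$ and
$\hu_1$ have 1-sums $u_0$ and $u_1$. For the two diffusivities singled out in
\cite{BLR09}, the recurrence \eqref{rec} has a single term on the right and
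gives the 1-sum of $\hu$ in closed form.

\subsection{Case $a(z)=c\in\C^*$}

Here $b(z)=z/c$ and $n(n+1)u_{n+1}=u_{n-1}'/c$ for $n\geq1$. We recover the
classical series
\[
u(t,z)=\sum_{p\geq0}\frac1{c^p}\left(u_0^{(p)}(t)\,\frac{z^{2p}}{(2p)!}
+u_1^{(p)}(t)\,\frac{z^{2p+1}}{(2p+1)!}\right).
\]

\subsection{Case $a(z)=cz$, $c\in\C^*$}

Here $b(z)=1/c$, $u_0=\varphi(0)$ and $n(n+1)u_{n+1}=u_n'/c$, so that
\[
u(t,z)=\varphi(0)+\sum_{p\geq0}u_1^{(p)}(t)\,\frac{z^{p+1}}{c^p\,p!\,(p+1)!}.
\]
The denominator $p!\,(p+1)!$ offsets the growth $(2p)!$ of the derivatives. It
is also the denominator needed in the sketch of the case $a(0)=0$ in the arXiv
version of \cite{BLR09}, where only $p!$ is printed.

In the first case, each derivative in $t$ comes with two steps of the
recurrence, and in the second with one. Proposition \ref{norms}\,(ii) allows one
derivative at every step, which is why the same induction covers both.

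\begin{thebibliography}{LaMiSu2}

\bibitem[Bal99]{Bal99} W.~Balser, \emph{Divergent solutions of the heat
equation: on an article of Lutz, Miyake and Sch\"afke}, Pacific J. Math.
\textbf{188} (1999), 53--63.

\bibitem[Bal00]{Bal00} W.~Balser, \emph{Formal power series and linear systems
of meromorphic ordinary differential equations}, Universitext, Springer, 2000.

\bibitem[Bal04]{Bal04} W.~Balser, \emph{Power series solutions of the
inhomogeneous heat equation}, RIMS K\^oky\^uroku \textbf{1412}, Kyoto
University.

\bibitem[BLR09]{BLR09} W.~Balser and M.~Loday-Richaud, \emph{Summability of
solutions of the heat equation with inhomogeneous thermal conductivity in two
variables}, Adv. Dyn. Syst. Appl. \textbf{4} (2009), 159--177; arXiv:0902.4843.

\bibitem[CPT12]{CPT12} O.~Costin, H.~Park and Y.~Takei, \emph{Borel summability
of the heat equation with variable coefficients}, J. Differential Equations
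\textbf{252} (2012), 3076--3092.

\bibitem[Ho08]{Ho08} E.~Holmgren, \emph{Sur l'\'equation de la propagation de la
chaleur}, Ark. Mat. Astr. Fys. \textbf{4} (1908).

\bibitem[LaMa14]{LaMa14} A.~Lastra and S.~Malek, \emph{Multi-level Gevrey
solutions of singularly perturbed linear partial differential equations},
arXiv:1407.2008.

\bibitem[LaMiSu1]{LaMiSu1} A.~Lastra, S.~Michalik and M.~Suwi\'nska,
\emph{Summability of formal solutions for some generalized moment partial
differential equations}, arXiv:2007.08764.

\bibitem[LaMiSu2]{LaMiSu2} A.~Lastra, S.~Michalik and M.~Suwi\'nska,
\emph{Summability of formal solutions for a family of generalized moment
integro-differential equations}, arXiv:2012.12323.

\bibitem[LR20]{LR20} C.~Laurent and L.~Rosier, \emph{Exact controllability of
semilinear heat equations in spaces of analytic functions}, Ann. Inst.
H.~Poincar\'e C \textbf{37} (2020), 1047--1073; arXiv:1812.06637.

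\bibitem[LMS99]{LMS99} D.~A.~Lutz, M.~Miyake and R.~Sch\"afke, \emph{On the
Borel summability of divergent solutions of the heat equation}, Nagoya Math. J.
\textbf{154} (1999), 1--29.

\bibitem[N42]{N42} M.~Nagumo, \emph{\"Uber das Anfangswertproblem partieller
Differentialgleichungen}, Japan. J. Math. \textbf{18} (1942), 41--47.

\bibitem[Re16]{Re16} P.~Remy, \emph{Gevrey order and summability of formal
series solutions of some classes of inhomogeneous linear partial differential
equations with variable coefficients}, J. Dyn. Control Syst. \textbf{22} (2016),
693--711.

\bibitem[Re26]{Re26} P.~Remy, \emph{Gevrey regularity and summability of the
formal solutions in time of some inhomogeneous linear systems of partial
differential equations}, Ann. Inst. Fourier, online first (2026),
doi:10.5802/aif.3792.

\end{thebibliography}

\end{document}
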